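\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{thmstar}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\HC}{\mathrm{H}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\calW}{\mathscr{W}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\sHom}{\mathscr{H}\!om}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ra}{\longrightarrow}

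\title{Smooth components of Hilbert schemes of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth irreducible components of the Hilbert scheme of complex projective space whose general point is a smooth connected curve. They are the components of plane curves, of twisted cubics and of elliptic quartics. In $\PP^3$ these are also exactly the cases where the Hilbert compactification agrees with the Cohen-Macaulay compactification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this article we determine when the Hilbert scheme gives a smooth compactification of a space of smooth curves. The answer covers every component, in every degree and genus and in every projective space.

Piene and Schlessinger \cite{PS} proved that the twisted cubics and their limits form a smooth variety, although the Hilbert scheme containing them is reducible. Avritzer and Vainsencher \cite{AV} proved the same for elliptic quartics, see also \cite{GLS}. Such a variety carries a flat family of curves and has a good intersection theory, so it is natural to ask for which other curves one exists. Martin-Deschamps and Piene \cite{MDP} showed that the component of rational normal quartics in $\PP^4$ is singular.

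The Hilbert schemes that are themselves smooth were classified by Skjelnes and Smith \cite{SS}. The question for a single component is of a different nature. A large tangent space to the Hilbert scheme may be caused by a second component, as for twisted cubics, or by nilpotents, as in Mumford's example \cite{Mumford}. Vakil's theorem \cite{Vakil} produces components with bad singularities, but says nothing about a given one. Moreover, no list of the components is known.

The twisted cubic component has a second good property. Heinrich, Skjelnes and Stevens \cite{HSS} identified it with H\o nsen's space $\CM^{3t+1}_{\PP^3}$, which parametrizes finite maps from Cohen-Macaulay curves that are generically immersions \cite{Honsen, Heinrich}. They expected a morphism from the elliptic quartic component to the space of CM-curves, and pointed to rational quartics as a much harder case. Our main result (see Theorems \ref{main} and \ref{mainCM}) shows that the two properties are equivalent and lists the curves that have them.

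\begin{thmstar}
Let $\HC$ be an irreducible component of the Hilbert scheme of $\PP^n$ over $\CC$, with its reduced structure, whose general point is a smooth connected curve $C$.
\begin{enumerate}
\item The variety $\HC$ is smooth if and only if $C$ is a plane curve, a twisted cubic or an elliptic quartic.
\item Let $n=3$, and let $\mathrm M$ be the corresponding component of the space of CM-curves. The birational map $\mathrm M\dashrightarrow\HC$ is a morphism if and only if $\HC$ is smooth, and then it is an isomorphism. For elliptic quartics we have $\mathrm M=\CM^{4t}_{\PP^3}$.
\end{enumerate}
\end{thmstar}

The proof uses the familiar degeneration of a space curve to a plane curve with embedded points \cite[III.9.8.4]{HartshorneAG}. If $\HC$ is smooth then, by the theorem of Bia\l ynicki-Birula \cite{BB}, these limits form a smooth variety, and the directions from which they are reached form a vector bundle. Torus actions have been used before to find singularities of Hilbert schemes, notably by Jelisiejew \cite{Jelisiejew}. The point here is that the bundle can be computed from the projections of one curve, without knowing the component. Its existence is incompatible with a quadruple point of a suitable projection, and with two trisecant lines that cross. With the classical method of correspondences \cite[Chapter 2, \S5]{GH} we show that this leaves only curves on a quadric, elliptic quintics and sextics of genus three. For those the variety of plane limits is itself singular.

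Connectedness cannot be dropped, since two skew lines also give a smooth component \cite{CCN}. We work over $\CC$ throughout and use characteristic zero in several places. We do not decide when the normalization of $\HC$ is smooth.

\section{Plane limits}

In this section we reduce to curves in $\PP^3$ and describe the vector bundle that a smooth component would carry.

\subsection{Torus actions}\label{torus}
Let $\Gm$ act on a smooth irreducible projective variety $V$. By \cite{BB} there is a unique connected component $F$ of the fixed locus such that the set $U$ of points $y$ with $\lim_{\lambda\to0}\lambda y\in F$ is open. We call $F$ the \emph{limit locus}. It is smooth, and the limit map $U\ra F$ is a locally trivial fibration in affine spaces. The tangent vectors of positive weight form a subbundle $N\subseteq TV|_F$ of rank $\dim V-\dim F$.

On $\PP^3$ we use coordinates $(x_0:x_1:x_2:z)$ and the action that multiplies $z$ by $\lambda$. We identify $\PP^2$ with the plane $z=0$.

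\subsection{Plane models}
A \emph{plane model} is a finite morphism $\pi\colon X\ra\PP^2$, birational onto its image $D$, where $X$ is a connected curve with at most nodes. Let $f$ be the equation of $D$, and let $Z\subset D$ be the finite scheme defined by the conductor $\cc=\sHom(\pi_*\calO_X,\calO_D)$. As $D$ is Gorenstein we have $\sHom(\cc,\calO_D)=\pi_*\calO_X$, and $Z$ has the same length as $\pi_*\calO_X/\calO_D$. We let $Y(\pi)\subset\PP^3$ be the subscheme with ideal
\[
(f,\ zI_Z,\ z^2),
\]
where $I_Z$ is the ideal of $Z$ in $\PP^2$. Its structure sheaf is $\calO_D\oplus z\calO_Z(-1)$.

For a smooth curve $C\subset\PP^3$ we put $W=H^0(C,\calO_C(1))$ and $r=\dim W$. A \emph{model of $C$} is a plane model $C\ra\PP^2$ given by three elements of $W$. It is \emph{nodal} if $D$ has only nodes, and then $Z$ is the reduced set of nodes.

\begin{lemma}\label{flat}
For a flat family of plane models $\pi_s\colon X_s\ra\PP^2$ over a variety $S$, the schemes $Z_s$ and $Y(\pi_s)$ form flat families.
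\end{lemma}

\begin{proof}
The images form a flat family $D$ of plane curves. By duality the sheaf $\sHom(\pi_*\calO_X,\calO_D)$ equals $\pi_*\omega_{X/S}\otimes\omega_{D/S}^{-1}$, so it commutes with base change. Its map to $\calO_D$ is injective on every fiber. Hence the cokernel $\calO_Z$ is flat.
\end{proof}

\subsection{Tangent vectors}
A tangent vector of weight one to the Hilbert scheme at $Y=Y(\pi)$ is a homomorphism $\varphi\colon I_Y\ra\calO_Y$ that lowers the degree in $z$ by one. It has the form
\[
\varphi(f)=0,\qquad \varphi(zc)=uc\quad(c\in I_Z),\qquad \varphi(z^2)=vz,
\]
for a unique pair $(u,v)\in H^0(X,\pi^*\calO(1))\oplus H^0(\calO_Z(1))$. We identify $\varphi$ with this pair. For a nodal model of $C$ we define
\[
\tr\colon W\ra H^0(\calO_Z(1))
\]
by letting $\tr(u)$ have the value $u(p)+u(p')$ at the node with preimages $p$ and $p'$.

\begin{lemma}\label{nodal}
Let $\pi$ be a nodal model of $C$, and let $u\in W$ be such that $(\pi:u)$ embeds $C$. The images of $(\pi:\lambda u)$ for $\lambda\ne0$ have flat limit $Y(\pi)$, and the tangent vector of this family at $\lambda=0$ is, up to sign, $(u,\tr u)$.
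\end{lemma}

\begin{proof}
Away from the nodes the ideal of the family is $(f,z-\lambda u)$. At a node $xy=0$ let $u'$ and $u''$ extend the restrictions of $u$ to the two branches. The ideal there is
\[
\bigl(xy,\ x(z-\lambda u''),\ y(z-\lambda u'),\ (z-\lambda u')(z-\lambda u'')\bigr).
\]
The quotient is generated by $1$ and $z$ over the plane, with the three relations given by the first three generators. For $\lambda=0$ these have the single syzygy coming from $y\cdot xz=x\cdot yz$, and it lifts. So the family is flat, and both claims can be read off from the generators.
\end{proof}

\begin{defn}
An irreducible closed $\PGL_4$-invariant subvariety $\HC$ of the Hilbert scheme of $\PP^3$ is \emph{admissible} if its general point is a smooth connected non-planar curve $C$ and
\begin{enumerate}
\item $\HC$ contains every embedding of $C$ by four elements of $W$,
\item if $r=4$ or $\deg C\le5$, then $\HC$ is a component of the Hilbert scheme.
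\end{enumerate}
We write $d$ and $g$ for the degree and the genus of $C$.
\end{defn}

\begin{lemma}\label{reduction}
Let $\HC_n$ be a smooth component of the Hilbert scheme of $\PP^n$ whose general point is a smooth connected non-planar curve. Then there is a smooth admissible variety with the same $d$ and $g$. For $n=3$ it is $\HC_3$.
\end{lemma}

\begin{proof}
Let $\Gm$ scale the last $n-3$ coordinates, and let $\HC$ be the limit locus. A general curve $C$ of $\HC_n$ projects isomorphically to $\PP^3$, and $\HC$ is the closure of the set of these projections. The embeddings of $C$ by $n+1$ sections of $\calO_C(1)$ form an irreducible family. It lies in $\HC_n$, since $C$ is on no other component. This gives (1).

If $r=4$, then the projection of $C$ is projectively equivalent to $C$, so $\HC_n$ is the only component through it. Thus every nearby curve in $\PP^3$ is a fixed point of $\HC_n$, and belongs to $\HC$. If $d\le5$, then $g\le2$ and $d>2g-2$. The smooth curves of degree $d$ and genus $g$ then form an irreducible family in each projective space, and the general one in $\PP^3$ is a projection of the general one in $\PP^n$.
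\end{proof}

In the rest of this section, and in Sections \ref{sec:quadruple} and \ref{sec:trisecant}, we let $\HC$ be a \emph{smooth} admissible variety, $C$ a general member, and $F$ and $N$ as in \ref{torus}.

\begin{prop}\label{bundle}
Let $\pi_s\colon X_s\ra\PP^2$ be a flat family of plane models over a smooth irreducible variety $S$, whose general member is a nodal model of $C$. Assume that $\calW_s=H^0(X_s,\pi_s^*\calO(1))$ has dimension $r$ for all $s$, and put $\calA_s=H^0(\calO_{Z_s}(1))$. Then $Y(\pi_s)\in F$ for all $s$, and $N$ pulls back to a subbundle of rank $r$ of $\calW\oplus\calA$. Moreover
\begin{enumerate}
\item if $\pi_s$ is a nodal model of $C$, then $N_s$ is the graph of $\tr$,
\item every $N_s$ contains $(\ell,2\ell)$ for each linear form $\ell$ on $\PP^2$,
\item if $(0,v)\in N_s$, then $v$ is supported at the points over which the fiber of $\pi_s$ has length at least three.
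\end{enumerate}
\end{prop}

\begin{proof}
The nodal models of $C$ form an irreducible family. By Lemma \ref{nodal} they give fixed points of $\HC$, and one of these is the limit of the general point $C$. So they all lie in $F$, and by Lemma \ref{flat} so does every $Y(\pi_s)$. In the fiber of $U\ra F$ over a general point $Y(\pi)$ the smooth curves $(\pi:u)$ are dense, hence $N$ has rank $r$. By Lemma \ref{nodal} its fiber at a nodal model contains the graph of $\tr$, which has dimension $r$. This proves (1). In particular $N$ has weight one on the connected variety $F$, so it is a subbundle of $\calW\oplus\calA$. Assertion (2) follows from (1) by continuity.

Suppose that the fiber of $\pi_s$ over $x\in Z_s$ has length at most two. Near $(s,x)$ the module $\pi_*\calO_X$ is generated by $1$ and an element $\zeta$, and we have a relation $\zeta^2=c_1\zeta+c_0$. Extend $(0,v)$ to a local section $(\tilde u,\tilde v)$ of $N$. We can write $\tilde u=u'+u''\zeta$ with functions $u'$ and $u''$ that vanish over $s$. By (1) we have $\tilde v=2u'+c_1u''$ on the general fiber of $Z$, hence by flatness on all of $Z$ near $(s,x)$. So $v$ is zero in the local ring of $Z_s$ at $x$.
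\end{proof}

\section{Quadruple points}\label{sec:quadruple}

In this section we exclude the curves with $r\ge6$, by projecting four points to one.

\begin{lemma}\label{quadruple}
If $r\ge6$, then $C$ has a model with an ordinary quadruple point, all of whose other fibers have length at most two.
\end{lemma}

\begin{proof}
Embed $C$ in $\PP^{r-1}$. Choose general points $p_1,\dots,p_4$, general sections $u_0,u_1$ vanishing at them, and a general $u_2\in W$. Then $u_0$ defines a general hyperplane section. By the general position theorem \cite[III, \S1]{ACGH} any five of its points are linearly independent. So the pencil $(u_0,u_1)$ has no base points besides the $p_i$, and it defines a finite map $\psi\colon C\ra\PP^1$. The divisor $p_1+\dots+p_4+p_i+p_j$, for $i\ne j$, imposes six independent conditions on $W$, as the points are general and the characteristic is zero. Therefore $\pi=(u_0:u_1:u_2)$ has four smooth branches with distinct tangents over $(0:0:1)$.

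Every other fiber of $\pi$ lies in a fiber of $\psi$. The subschemes of length three in the fibers of $\psi$ form a family of dimension at most one. Only finitely many of them are collinear, since none is in the fiber $u_0=0$. Contracting such a subscheme imposes two linear conditions on $u_2$ if it is not collinear, and one if it is. So $\pi$ contracts none of them. Finally $\pi$ is birational, as $u_2/u_0$ separates the points in a general fiber of $\psi$.
\end{proof}

\begin{prop}\label{rsmall}
We have $r\le5$.
\end{prop}

\begin{proof}
Suppose that $r\ge6$. Let $S\subset W^3$ be the variety of models of $C$, and work in a small analytic neighborhood of the model from Lemma \ref{quadruple}. Let $\calA'$ be the summand of $\calA$ that comes from the quadruple point. It has rank six. By Proposition \ref{bundle}(3) the projection makes $N$ a subbundle of $\calW\oplus\calA'$, and the quotient $Q$ has rank six.

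The four branches remain smooth and pairwise transversal. Let $x_{ij}$ be the intersection point of the branches $i$ and $j$, with preimages $p_{ij}$ and $p_{ji}$ on $C$. Trivialize $\calO(1)$ and consider
\[
\Psi\colon\calW\oplus\calA'\ra\calO_S^6,\qquad
(u,v)\longmapsto\bigl(u(p_{ij})+u(p_{ji})-v(x_{ij})\bigr)_{i<j}.
\]
It vanishes on $N$ by Proposition \ref{bundle}(1), so it factors through $Q$. Hence the locus where $\Psi$ is not surjective is the zero set of a determinant.

If the six points $x_{ij}$ are distinct, then $\calA'$ alone maps onto $\CC^6$. If exactly three branches meet in a point, then $u$ takes arbitrary values at its three preimages, and $v$ takes arbitrary values at the three other points $x_{ij}$. Again $\Psi$ is surjective. If all four branches meet in a point, then the image consists of vectors $(c_i+c_j)_{i<j}$ and has dimension at most four. Thus the determinant vanishes exactly where the four branches are concurrent.

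This locus is non-empty. But sending four given points near $p_1,\dots,p_4$ to a given point of $\PP^2$ imposes eight independent conditions on $W^3$, and the points depend on six parameters. The locus therefore has codimension at least two, which is a contradiction.
\end{proof}

\section{Trisecant lines}\label{sec:trisecant}

We treat in this section the cases $r=4$ and $r=5$. Smoothness of $\HC$ prevents the trisecants of $C$ from crossing, and this almost determines the degree and the genus. We assume throughout that \emph{$C$ does not lie on a quadric}.

\subsection{Families of trisecants}\label{families}
A trisecant is a line meeting $C$ in a scheme of length at least three. We use the following facts about a smooth non-planar space curve in characteristic zero. The trisecants form a family of dimension at most one \cite[III, \S1]{ACGH}. The general tangent line is not a trisecant \cite[Theorem 3.1]{Kaji}. The projection of $C$ from a point of $\PP^3$ is birational with finitely many exceptions, see \cite{CC} for centers outside $C$.

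Let $B$ be the normalization of a one-dimensional component of the family of trisecants, with lines $L_b$. Let $P\subset B\times\PP^3$ be the ruled surface, $T\subset\PP^3$ its image, and $\tau=\deg T$. Since $T$ is neither a plane nor a quadric, it contains no other one-dimensional family of lines, and its general point lies on only one trisecant. The general $L_b$ meets $C$ transversally in $k\ge3$ points.

Suppose that $T$ is not a cone. Then all these $k$ points move with $b$, and they sweep out a reduced curve $\Gamma\subset B\times C$. It has degree $k$ over $B$, and we let $m$ be its degree over $C$. It defines a homomorphism of Jacobians $\gamma\colon J(B)\ra J(C)$, with transpose $\gamma^t$. At a general point $(b,p)$ of $\Gamma$ the map $P\ra\PP^3$ is an immersion, with tangent plane spanned by $L_b$ and the tangent line of $C$ at $p$. So $T$ has multiplicity $m$ along $C$. We put $e=4$ if $T$ is the tangent surface of a curve, and $e=2$ if $T$ is not developable.

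A trisecant is \emph{ordinary} if it meets the curve transversally in exactly three points, and spans three distinct planes with the three tangent lines. Meeting the three branches then defines three transversal smooth hypersurfaces in the Grassmannian. Hence an ordinary trisecant persists when the branches are deformed. It belongs to a family with $k=3$ and $e=2$ that is not a cone.

\begin{lemma}\label{choice}
We may assume that there is a family $B$ that is not a cone, whose $k$ is minimal among all one-dimensional families, and such that $L_b\cap C$ imposes at least $r-2$ conditions on $W$ for general $b$. If $r=5$ we may moreover assume that $k=3$ and $e=2$.
\end{lemma}

\begin{proof}
Let $r=5$. The planes spanned by three general points of $C\subset\PP^4$ fill a dense subset of $\PP^4$, so projection from a general point of such a plane embeds $C$. No hyperplane contains one of the three points and the tangent lines at the other two. Hence the plane projects to an ordinary trisecant. We replace $C$ by this embedding, which does not affect Proposition \ref{bundle}. It does not lie on a quadric either: a smooth curve with $r=5$ on a quadric is a rational quartic, and all rational quartics lie on quadrics.

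Let $r=4$. The condition on $L_b\cap C$ is then automatic. If no trisecant passes through a general point of $C$, then projection from that point gives a smooth plane curve, so $2g=(d-2)(d-3)$. Castelnuovo's bound $4g\le(d-2)^2$ gives $d\le4$, and $C$ lies on a quadric. So one-dimensional families exist. It suffices to show that if one of them is a cone $T$, then some smooth curve in $\HC$, and hence the general one, has an ordinary trisecant.

Lift $C$ to $P$, and let $h$ be the class of a plane section. If $C$ misses the vertex, then $C$ is linearly equivalent to $k'h$ with $k'=k$. Otherwise it is linearly equivalent to $k'h+R$, where $k'=k-1$ and $R$ is a ruling. Let $C_0$ be the divisor in this linear system that consists of $k'$ plane sections, together with $R$ in the second case. If $k'\ge3$, take a general line $L$. It meets $T$ in $\tau\ge3$ points. Choose three of the planes through three of these points, and otherwise choose the planes general.

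If $k'=2$, then $C$ contains the vertex, and the plane curve at the base of the cone has normalization $B$ with $h^0(\calO_B(1))\le r-1=3$. So $B$ is not rational, and $T$ has multiplicity at most $\tau-2$ along $R$. Take a general line $L$ meeting $R$, and general planes through two further points of $L\cap T$.

In both cases $L$ is an ordinary trisecant of $C_0\ra\PP^3$. It persists in the pencil spanned by $C_0$ and $C$. The general member of this pencil embeds in $\PP^3$, because $C$ does. It belongs to $\HC$, which is the only component through $C$.
\end{proof}

We fix such a family $B$.

\subsection{Moving the center}
Let $\widetilde\PP$ be the blow-up of $\PP^3$ along $C$, and let $S\subset\widetilde\PP$ be the preimage of the set of centers of birational projection. The base ideal of the projection $C\times S\dashrightarrow\PP(T_{\PP^3})$ is the pull-back of the ideal of the diagonal of $\PP^3$. It defines the smooth subvariety of codimension two of pairs $(p,s)$ with $s$ over $p$. Blowing it up gives a flat family of curves $X_s$, with maps $\pi_s$ to the plane of lines through the center.

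If $s$ lies over $p\in C$, then $X_s$ is $C$ with a $\PP^1$ attached at $p$. The map $\pi_s$ projects $C$ from $p$ and embeds $\PP^1$ as a line, so $\dim\calW_s=(r-1)+1$. Thus Proposition \ref{bundle} applies, after locally trivializing the bundle of planes. We let $j\colon P\dashrightarrow S$ be the natural map. Its domain contains the general point of each curve in $P$ that is not contracted in $\PP^3$.

\begin{lemma}\label{crossing}
If two points $(b,p)$ and $(b',p)$ of the domain of $j$ have the same image in $S$, then $L_b=L_{b'}$.
\end{lemma}

\begin{proof}
Let $K_s\subseteq\calA_s$ be the kernel of $N_s\ra\calW_s$. By Proposition \ref{bundle}(2) its dimension is at most $r-3$. For $\xi=(b,p)$ let $x(\xi)$ be the point of the target plane given by the line $L_b$.

First let $\xi$ be general, $s=j(\xi)$ and $L_b\cap C=\{p_1,\dots,p_k\}$. When the center is moved to general position, any two of the $k$ branches through $x(\xi)$ meet in a nearby node. By continuity every $(u,v)\in N_s$ satisfies
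\[
u(p_i)+u(p_{i'})=v(x(\xi))\qquad(i\ne i').
\]
As $k\ge3$, the values $u(p_i)$ are all equal. The points impose at least $r-2$ conditions on $W$, so such $u$ form a space of dimension at most three. Therefore $\dim K_s=r-3$. By Proposition \ref{bundle}(3) the elements of $K_s$ are supported at $x(\xi)$.

By semicontinuity $K_{j(\xi)}$ has dimension exactly $r-3$ on the whole domain of $j$, so these spaces form a vector bundle. Being supported at $x(\xi)$ is a closed condition. Hence for every $\xi$ the non-zero space $K_{j(\xi)}$ has support $x(\xi)$. So $j(\xi)$ determines $x(\xi)$, and thus the line.
\end{proof}

\begin{prop}\label{incidence}
We have $\tau=km-(k-e)$ and $\gamma^t\gamma=k-e$. Furthermore $k>e$, and $B$ is the only one-dimensional family of trisecants. If $r=4$, then $\gamma\ne0$.
\end{prop}

\begin{proof}
Let $I\subset B\times B$ be the divisor of incident lines, cut out by the Pl\"ucker form. Its fibers are hyperplane sections of $B$ in Pl\"ucker space, of degree $\tau$. It contains the diagonal $\Delta$ with multiplicity $e$. Indeed, the second order term of the form along $\Delta$ vanishes only for developable surfaces. For the tangent lines of a curve $\alpha$ the form is $\det(\alpha(s)-\alpha(0),\alpha'(0),\alpha'(s))$, which has order four at a general point.

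Let $(b,b')$ be general on another component of $I$. The lines $L_b$ and $L_{b'}$ are distinct. Their common point $p$ moves, as $T$ is not a cone. By Lemma \ref{crossing} we have $p\in C$, and the two lines span different planes with the tangent line of $C$. As $p$ is general on $C$, both $(b,p)$ and $(b',p)$ are general on $\Gamma$. When $b$ varies, $p$ moves along $C$ with non-zero velocity, out of the plane of the two lines. So the Pl\"ucker form has a simple zero. We conclude that
\[
I=e\Delta+(\Gamma^t\circ\Gamma-k\Delta).
\]
Taking degrees, and the induced endomorphisms of $J(B)$, gives the two formulas.

Let $r=4$ and suppose that $\gamma=0$. Then the divisors $A=L_b\cap C$ are linearly equivalent, so both $\calO_C(A)$ and $\calO_C(1)(-A)$ have two independent sections. Their products form a $2\times2$ matrix of linear forms, whose determinant is a quadric containing $C$. Hence $\gamma\ne0$, and $k-e>0$ by positivity of the Rosati involution. For $r=5$ we have $k-e=1$.

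In both cases $\tau<km$. So every line that meets $C$ in length at least $k$ lies on $T$. As $k$ is minimal there is no other family.
\end{proof}

\begin{lemma}\label{valence}
Put $c=e(k-2)/2$. Then
\[
cm(k-1)=(d-2)(d-3)-2g,\qquad c\,(m-\gamma\gamma^t)=d-4\quad\text{on }J(C).
\]
\end{lemma}

\begin{proof}
Project $C$ from a general point $p\in C$. The image has degree $d-1$ and exactly $m$ singular points, each with $k-1$ smooth branches. Two such branches meet with multiplicity $e/2$. For $e=2$ this holds since the tangent planes of $T$ at different points of a general ruling are different.

For $e=4$ write $T$ as $\alpha(s)+w\alpha'(s)$, where $\alpha(s)=(s,s^2+\cdots,s^3+\cdots)$. Let $C$ meet the ruling $s=0$ at $w_0,\dots,w_{k-1}$, with $p$ at $w_0$. The $w_i$ are non-zero, because the general ruling is not tangent to $C$. The projected branch at $w_i$ has the expansion
\[
x=\frac{2w_i}{w_i-w_0}\,s+\cdots,\qquad
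y=\frac{3w_i}{w_i-w_0}\,s^2+\cdots=\frac34\Bigl(1-\frac{w_0}{w_i}\Bigr)x^2+\cdots,
\]
and the coefficients of $x^2$ are distinct.

The conductor divisor on $C$ is therefore $c\,(\Gamma\Gamma^t(p)-mp)$. By adjunction it is linearly equivalent to $(d-4)(h-p)-K_C$, where $h$ is a plane section. Now take degrees, and let $p$ vary.
\end{proof}

\begin{lemma}
The following inequalities hold:
\begin{align}
\tau(k^2-d)&\le m\,(2kd-4d-2g+2),\label{hodge}\\
k\tau&\le 2dm.\label{disc}
\end{align}
\end{lemma}

\begin{proof}
Let $E\subset\widetilde\PP$ be the exceptional divisor. The strict transform of $T$ has class $\tau h-mE$. On a resolution of it, the class $kh-E$ has degree zero on the general ruling. The Hodge index theorem gives $(kh-E)^2(\tau h-mE)\le0$. With $h^2E=0$, $hE^2=-d$ and $E^3=-(4d+2g-2)$ this is \eqref{hodge}.

On $P$ the curve $\Gamma$ has numerical class $kh+(dm-k\tau)R$, where $R$ is a ruling, and $K_{P/B}\equiv-2h+\tau R$. The discriminant of $\Gamma\ra B$ has degree $\Gamma\cdot(\Gamma+K_{P/B})=(k-1)(2dm-k\tau)$, and this is non-negative.
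\end{proof}

\begin{prop}\label{notquadric}
If $C$ does not lie on a quadric, then $(d,g)$ is $(5,1)$ or $(6,3)$.
\end{prop}

\begin{proof}
We have $d\ge5$, as $C$ is not on a quadric, and then $g>0$, as $r\le5$. By Lemma \ref{valence} the number $l=(d-4)/c$ is a positive integer, and $\gamma\gamma^t=m-l$. If $\gamma=0$, then $m=l$. Otherwise we compute $\gamma\gamma^t\gamma$ in two ways and find $m=l+k-e$.

Let $r=5$. Then $c=1$ and $m\le d-3$. Castelnuovo's bound in $\PP^4$ gives $6g\le(d-2)(d-3)$, so $3m\ge(d-2)(d-3)$ by Lemma \ref{valence}. Hence $(d,g)=(5,1)$.

Let $r=4$, so that $\gamma\ne0$, and put $\kappa=k-2$. If $e=2$, then
\[
d=\kappa l+4,\quad m=l+\kappa,\quad\tau=km-\kappa,\quad
2g-2=\kappa\bigl(l(\kappa l+3)-m(\kappa+1)\bigr).
\]
Substituting in \eqref{hodge} and dividing by $\kappa^2$ we obtain
\[
(l+\kappa)\bigl((l-2)^2+1\bigr)\le\kappa+4-l.
\]
So either $l=\kappa=1$ and $(d,g)=(5,1)$, or $l=2$ and $2g-2=\kappa(4+\kappa-\kappa^2)$. In the second case $\kappa\le2$, and $(d,g)$ is $(6,3)$ or $(8,3)$. Since $r\ge d-g+1$, only $(6,3)$ is possible.

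If $e=4$, then $\kappa\ge3$ and
\[
d=2\kappa l+4,\quad m=l+\kappa-2,\quad\tau=m(k-\theta),\quad
2g-2=2\kappa\bigl(l(2\kappa l+3)-m(\kappa+1)\bigr),
\]
where $\theta=(\kappa-2)/m$ lies strictly between $0$ and $1$. Dividing \eqref{hodge} by $\kappa m$ gives
\[
4\kappa(l-1)^2\le\kappa^2-4\kappa-4+\theta(\kappa+4-2l)<\kappa(\kappa-3).
\]
On the other hand \eqref{disc} gives $(\kappa+2)(\kappa+1)<4\kappa l+8$, and so $4(l-1)>\kappa-1-6/\kappa\ge\kappa-3$. Together these give $(l-1)^2<l-1$, which no integer satisfies.
\end{proof}

\section{Singular limit loci}

In this section we treat the remaining curves, which lie in well known components. Put $\delta=\binom{d-1}2-g$. The pairs $(Z,f)$, where $Z\subset\PP^2$ has length $\delta$ and $f$ is a curve of degree $d$ containing $Z$, embed in the Hilbert scheme of $\PP^3$ by means of the ideal $(f,zI_Z,z^2)$. We therefore view the limit locus $F$ as a variety of such pairs, with projection
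\[
\rho\colon F\ra\Hilb^\delta(\PP^2).
\]

\begin{prop}\label{four}
For $(d,g)=(4,0)$, $(5,1)$, $(5,2)$ and $(6,3)$ the component of smooth curves in $\PP^3$ is singular.
\end{prop}

\begin{proof}
Suppose that it is smooth. As $d>2g-2$, the smooth curves of genus $g$ with a line bundle of degree $d$ and three sections form an irreducible family. So $F$ contains the pair $(Z,f)$ of every plane model of degree $d$ of such a curve. Its dimension is
\[
4d-r=3d+g-1=\tfrac12d(d+3)-\delta.
\]
Here $\delta$ is $3$, $5$, $4$ and $7$, respectively.

Consider the plane curves of degree $d$ with $\delta$ general double points, and those with a triple point and $\delta-3$ general double points. In each of the eight cases the class is nef and big on a del Pezzo surface of degree at least two, so it has no base points. By Bertini's theorem the general member is irreducible with exactly the assigned ordinary singularities, and so has geometric genus $g$. Hence these linear systems lie entirely in $F$.

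The second system $\Lambda$ lies over the scheme $Z_0$ that consists of the first order neighborhood of the triple point and $\delta-3$ reduced points. We have $\dim\Lambda\ge\frac12d(d+3)-3\delta+3$. The scheme $Z_0$ imposes independent conditions on forms of degree $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, and there are non-zero forms $g_1$ and $g_2$ of these degrees that vanish on it. They extend to regular families of forms $g_i(Z)$ vanishing on $Z$, for $Z$ near $Z_0$. For general $Z$ the product $g_1(Z)g_2(Z)$ belongs to the first system. So $Z\mapsto(Z,g_1(Z)g_2(Z))$ is a local section of $\rho$, and it passes through the point $(Z_0,g_1g_2)$ of $\Lambda$. The tangent space of $F$ at this point has dimension at least $2\delta+\dim\Lambda\ge\dim F+3$. This is a contradiction.
\end{proof}

\begin{lemma}\label{derivation}
Let $a\ge3$ and let $\vartheta\colon\CC[x,y]_{a-1}\ra\CC[x,y]_{a-2}$ be a linear map such that $\partial_y\vartheta(\partial_x\phi)=\partial_x\vartheta(\partial_y\phi)$ for all forms $\phi$ of degree $a$. Then $\vartheta$ is a linear combination of $\partial_x$ and $\partial_y$.
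\end{lemma}

\begin{proof}
Use divided powers, and write $\vartheta(x^{[i]}y^{[a-1-i]})=\sum_jn_{ij}x^{[j]}y^{[a-2-j]}$. Put $n_{-1,j}=n_{a,j}=0$. The hypothesis says that $n_{ij}=n_{i+1,j+1}$ for $-1\le i\le a-1$ and $0\le j\le a-3$. So $n_{ij}$ depends only on $i-j$, and it vanishes unless $i-j$ is $0$ or $1$.
\end{proof}

\begin{prop}\label{quadric}
For $a,a'\ge3$ the component whose general point is a curve of type $(a,a')$ on a smooth quadric is singular.
\end{prop}

\begin{proof}
Suppose that it is smooth. Let $(w,w')$ be affine coordinates on $\PP^1\times\PP^1$, and consider on a general curve $C$ the models
\[
\pi_s=(w:w':ww'+s).
\]
For $s=0$ this is the projection from a point of the quadric. It identifies $|\calO(a,a')|$ with the system $\Lambda$ of curves of degree $d$ having multiplicity $a$ at $o=(1:0:0)$ and $a'$ at $o'=(0:1:0)$. The conductor defines the scheme $Z_0$ with ideal $\m_o^{a-1}\cap\m_{o'}^{a'-1}$. Thus $\{Z_0\}\times\Lambda\subset F$. The component has dimension $\dim\Lambda+9$ and $r=4$, so $\dim F=\dim\Lambda+5$.

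On the reduced variety $F$ the partial derivatives of $f$ vanish on $Z$, since this holds for nodal curves. A tangent vector $(\vartheta,\dot f)$ to $F$ at $(Z_0,f)$, with $\vartheta\in\Hom(I_{Z_0},\calO_{Z_0})$, therefore satisfies
\begin{equation}\label{partials}
\partial\dot f\equiv\vartheta(\partial f)\pmod{I_{Z_0}}
\end{equation}
for each partial derivative $\partial$. In particular the kernel of $d\rho$ is the tangent space of $\Lambda$, and the image has dimension five at every point of $\Lambda$. The image contains the four-dimensional space $T_0$ of translations of $o$ and $o'$. We obtain a morphism $\nu$ from $\Lambda$ to the projective space of lines in $T_{Z_0}\Hilb^\delta(\PP^2)/T_0$.

We compute $\nu$ at the general point by letting $s$ vary. Let $C$ meet $w'=0$ at $w=w_1,\dots,w_a$. In the coordinates $x=w'/w$ and $y=w'+s/w$ at $o$, the branches of $\pi_s$ have the equations
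\[
\ell_i-s/w_i+(\text{terms of order}\ge2\text{ in }x,s)=0,\qquad \ell_i=y-w_ix.
\]
The conductor is generated by the products of $a-1$ of these equations. So the tangent vector $\vartheta$ is, at $o$, homogeneous of degree $-1$ and given by
\[
\vartheta\Bigl(\prod_{i\ne i_0}\ell_i\Bigr)=-\sum_{i_1\ne i_0}\frac1{w_{i_1}}\prod_{i\ne i_0,i_1}\ell_i.
\]
The products on the right are linearly independent. So $\vartheta$ is a translation only if $1/w_i$ is an affine function of $w_i$, which is impossible for $a\ge3$. The same description holds at $o'$. Thus $\vartheta$ represents $\nu(f)$, and it depends only on the $a+a'$ points where $C$ meets the two lines $ww'=0$. As $\dim\Lambda=aa'+a+a'$, the morphism $\nu$ has positive dimensional fibers. Since $\Lambda$ is a projective space, $\nu$ is constant.

Consequently this one $\vartheta$ satisfies \eqref{partials} for every $f\in\Lambda$ and a suitable $\dot f$. Every form $\phi(x,y)$ of degree $a$ is the leading form at $o$ of some $f\in\Lambda$. The part of $\dot f$ of degree $a-1$ then has the partial derivatives $\vartheta(\partial_x\phi)$ and $\vartheta(\partial_y\phi)$. By Lemma \ref{derivation} the vector $\vartheta$ is a translation at $o$, a contradiction.
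\end{proof}

\section{The smooth components}

This section contains the classification, and the comparison with the space of CM-curves.

\subsection{CM-curves}
A CM-curve is a finite morphism $i\colon X\ra\PP^3$ from a Cohen-Macaulay scheme of pure dimension one, which is an isomorphism onto its image away from finitely many points. The CM-curves for which $i_*\calO_X$ has Hilbert polynomial $p(t)$ are parametrized by a proper algebraic space $\CM^{p(t)}_{\PP^3}$ \cite{Honsen, Heinrich}. The closed immersions form an open subspace, which it shares with the Hilbert scheme. The proof of the next result follows the method of \cite{HSS}.

\begin{prop}\label{elliptic}
The space $\CM^{4t}_{\PP^3}$ is smooth and irreducible. The ideal $\Fitt^0(i_*\calO_X)$ defines an isomorphism from it to the elliptic quartic component $\HC$. No member of $\HC$ lies in a plane.
\end{prop}

\begin{proof}
A non-planar Cohen-Macaulay space curve of degree four has genus at most one, and if the genus is one it is arithmetically Cohen-Macaulay \cite[\S3]{HartshorneGenus}. The curves of the latter kind all have the same Hilbert function, so they form a smooth irreducible open subset $\HC^0$ of the Hilbert scheme \cite{Ellingsrud}. Hence a CM-curve with non-planar image is a closed immersion, and belongs to $\HC^0$.

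Let the image be a quartic $D=\{f=0\}$ in the plane $z=0$. Then $i_*\calO_X/\calO_D$ has length two, so by duality the conductor $\cc$ defines a scheme $Z$ of length two. As $\omega_D=\calO_D(1)$, the space $H^1(X,\calO_X(1))$ is dual to $H^0(D,\cc)=0$. So $\calO_X(1)$ has four independent sections. They define a CM-curve with non-planar image, which embeds $X$ as a member of $\HC^0$. By cohomology and base change, $\CM^{4t}_{\PP^3}$ is therefore the base of a $\PGL_4$-torsor whose total space is open in $\HC^0\times\PP(\operatorname{End}\CC^4)$. It is thus smooth and irreducible.

In the planar case $i_*\calO_X/\calO_D\cong\omega_Z$ is locally cyclic. So $i_*\calO_X$ is locally generated by $1$ and one more element, and is presented over the plane by a $2\times2$ matrix $M$ with determinant $f$. The row that belongs to the second generator generates $I_Z$. The entries of the other row lie in $I_Z$, because $\cc$ is an ideal of $i_*\calO_X$. Over $\PP^3$ the presentation matrix is $(M\mid z\cdot\mathrm{Id})$, and we get
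\[
\Fitt^0(i_*\calO_X)=(f,\ zI_Z,\ z^2).
\]
This defines a scheme with Hilbert polynomial $4t$ that lies in no plane. Fitting ideals commute with base change and the base is reduced, so we have a flat family, and a proper birational morphism onto $\HC$. The ideal above determines the plane, $D$ and $\cc$, hence also the algebra $i_*\calO_X=\sHom(\cc,\cc)$. The morphism is therefore bijective. Since $\HC$ is smooth \cite{AV}, it is an isomorphism by Zariski's Main Theorem.
\end{proof}

\begin{thm}\label{main}
Let $\HC$ be an irreducible component of the Hilbert scheme of $\PP^n$ whose general point is a smooth connected curve $C$. Then $\HC$ is smooth if and only if $C$ is a plane curve, a twisted cubic or an elliptic quartic.
\end{thm}

\begin{proof}
Plane curves are parametrized by a Grassmannian, or by a projective bundle over one. The twisted cubic and the elliptic quartic components in $\PP^3$ are smooth by \cite{PS} and \cite{AV}. Their members span $\PP^3$, by \cite{PS} and Proposition \ref{elliptic}. For $n>3$ the bundle with one of these components as fiber, over the Grassmannian of three-planes, therefore maps to the Hilbert scheme injectively on points and on tangent vectors. Its image is $\HC$, which is thus smooth.

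Conversely, let $\HC$ be smooth and $C$ non-planar. By Lemma \ref{reduction} we may replace $\HC$ by a smooth admissible variety, and we have $r\le5$ by Proposition \ref{rsmall}. If $C$ is not on a quadric, then by Proposition \ref{notquadric} and its proof either $(d,g)=(5,1)$, or $(d,g)=(6,3)$ and $r=4$. In both cases $\HC$ is a component, contradicting Proposition \ref{four}.

So $C$ lies on a quadric. Such a curve is linearly normal unless it has type $(1,d-1)$, in which case $r=d+1$. Hence $r=4$ or $d=4$, and $\HC$ is a component. A smooth curve on a quadric cone is a complete intersection or is linked to a line, and deforms to a curve on a smooth quadric. So $\HC$ is the closure of the family of curves of some type $(a,a')$, with $a\le a'$. By Proposition \ref{quadric} we have $a\le2$. The family has dimension at most $9+aa'+a+a'$, whereas every component has dimension at least $4d$. This forces $a'\le3$. The types $(1,3)$ and $(2,3)$ are excluded by Proposition \ref{four}. The non-planar types that remain are $(1,2)$ and $(2,2)$.
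\end{proof}

\begin{thm}\label{mainCM}
Let $\HC$ be as in Theorem \ref{main} with $n=3$, and let $\mathrm M$ be the closure of its smooth members in the space of CM-curves. If $\HC$ is smooth, then the birational map $\mathrm M\dashrightarrow\HC$ is an isomorphism. Otherwise it is not a morphism.
\end{thm}

\begin{proof}
Plane curves have the maximal genus for their degree \cite[Theorem 3.1]{HartshorneGenus}, so every CM-curve with their Hilbert polynomial is a closed immersion. Twisted cubics are the subject of the main theorem of \cite{HSS}, and elliptic quartics that of Proposition \ref{elliptic}.

In all other cases $C$ has a trisecant $L$. Indeed, as in the proof of Lemma \ref{choice}, a non-planar curve without trisecants has $2g=(d-2)(d-3)$ and $d\le4$. Choose coordinates such that $(0:0:0:1)$ is a general point of $L$, and let $\pi\colon C\ra\PP^2\subset\PP^3$ be the projection from it. The curves $\lambda C$ tend to $\pi$ in $\mathrm M$, and to some $Y'$ in $\HC$. The scheme $Y'$ meets $L$ in length at least three at the point $z=0$, so $z^2$ does not vanish on it. Hence $Y'\ne Y(\pi)$.

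For the projection $\pi_s$ from a general center, the pair $(\pi_s,Y(\pi_s))$ lies in the closure of the graph of $\mathrm M\dashrightarrow\HC$ by Lemma \ref{nodal}. By Lemma \ref{flat} so does $(\pi,Y(\pi))$. This closure also contains $(\pi,Y')$, so the map is not defined at $\pi$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[AV]{AV} D.~Avritzer and I.~Vainsencher, \emph{Compactifying the space of elliptic quartic curves}, in: Complex projective geometry, London Math. Soc. Lecture Note Ser. \textbf{179} (1992), 47--58.

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[CC]{CC} A.~Calabri and C.~Ciliberto, \emph{On special projections of varieties: epitome to a theorem of Beniamino Segre}, Adv. Geom. \textbf{1} (2001), 97--106.

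\bibitem[CCN]{CCN} D.~Chen, I.~Coskun and S.~Nollet, \emph{Hilbert scheme of a pair of codimension two linear subspaces}, Comm. Algebra \textbf{39} (2011), 3021--3043.

\bibitem[El]{Ellingsrud} G.~Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension $2$ dans $\PP^e$ \`a c\^one de Cohen-Macaulay}, Ann. Sci. \'Ecole Norm. Sup. \textbf{8} (1975), 423--431.

\bibitem[GLS]{GLS} P.~Gallardo, C.~Lozano Huerta and B.~Schmidt, \emph{Families of elliptic curves in $\PP^3$ and Bridgeland stability}, arXiv:1609.08184.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Ha1]{HartshorneAG} R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Ha2]{HartshorneGenus} R.~Hartshorne, \emph{The genus of space curves}, Ann. Univ. Ferrara Sez. VII \textbf{40} (1994), 207--223.

\bibitem[He]{Heinrich} K.~Heinrich, \emph{The space of Cohen-Macaulay curves}, arXiv:1403.6082.

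\bibitem[HSS]{HSS} K.~Heinrich, R.~Skjelnes and J.~Stevens, \emph{The space of twisted cubics}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), Article 10.

\bibitem[H\o]{Honsen} M.~H\o nsen, \emph{A compact moduli space for Cohen-Macaulay curves in projective space}, Ph.D. thesis, Massachusetts Institute of Technology, 2004.

\bibitem[Je]{Jelisiejew} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020), 581--610.

\bibitem[Ka]{Kaji} H.~Kaji, \emph{On the tangentially degenerate curves}, J. London Math. Soc. \textbf{33} (1986), 430--440.

\bibitem[MDP]{MDP} M.~Martin-Deschamps and R.~Piene, \emph{Arithmetically Cohen-Macaulay curves in $\PP^4$ of degree $4$ and genus $0$}, Manuscripta Math. \textbf{93} (1997), 391--408.

\bibitem[Mu]{Mumford} D.~Mumford, \emph{Further pathologies in algebraic geometry}, Amer. J. Math. \textbf{84} (1962), 642--648.

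\bibitem[PS]{PS} R.~Piene and M.~Schlessinger, \emph{On the Hilbert scheme compactification of the space of twisted cubics}, Amer. J. Math. \textbf{107} (1985), 761--774.

\bibitem[SS]{SS} R.~Skjelnes and G.~G.~Smith, \emph{Smooth Hilbert schemes: their classification and geometry}, J. Reine Angew. Math. \textbf{794} (2023), 281--305.

\bibitem[Va]{Vakil} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
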